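\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CJ}{\mathcal J}
\newcommand{\WM}{\widetilde{\mathcal M}}
\newcommand{\dcl}{\operatorname{dcl}}

\title[A short proof of the structure theorem]
{A short proof of the structure theorem in tame expansions of o-minimal structures by a dense set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\WM=\la\CM,P\ra$ be a tame expansion of an o-minimal structure by a dense set. Eleftheriou, G\"unayd\i n and Hieronymi proved that its definable sets and functions decompose into finitely many `cones'. We give a short proof of their theorem, under the same assumptions, with the same control of parameters, and including the version for families. We construct a cone through each point directly and apply compactness; no dimension theory for $\WM$ is needed. As a complement, we show that the cones can be chosen pairwise disjoint when $P$ is dense.
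\end{abstract}

\maketitle

\section{Introduction}

Much of o-minimality rests on cell decomposition, and one would like a substitute for it in tame structures that are not o-minimal. A well-studied class of such structures consists of the expansions $\WM=\la\CM,P\ra$ of an o-minimal $\CL$-structure $\CM$ by a small dense set that create no new open sets. It includes dense pairs \cite{vdd-dense}, expansions by a dense independent set \cite{dms}, and expansions by suitable groups with the Mann property \cite{dg}. Eleftheriou, G\"unayd\i n and Hieronymi \cite{egh} isolated three assumptions common to these examples (see Section \ref{sec-assumptions}) and derived from them the following result, together with a version for definable families.

\medskip
\noindent\textbf{Structure Theorem (\ref{main}).}
\emph{Let $X\sub M^n$ and $f:X\to M$ be $A$-definable. Then $X$ is the union of finitely many $A$-definable cones, with respect to each of which $f$ is fiber $\CL_A$-definable.}
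\medskip

Informally, a cone is a set $h\big(\bigcup_{g\in S}\{g\}\times J_g\big)$, where $S$ is small, each $J_g$ is a `supercone' that almost fills an open cell, and $h$ is $\CL$-definable, continuous, and injective for each fixed $g$. The condition on $f$ says that $f\circ h$ is the restriction of a continuous $\CL_A$-definable map. The theorem has been refined in \cite{el-prod, egh2}, and applied to point counting \cite{el-count} and to definable groups \cite{el-groups}. These papers take it as an input, and we know of no proof other than the original one.

That proof treats sets, functions and families by a simultaneous induction on $n$, with a further induction on `large dimension'. It is prepared by a uniform analysis of definable subsets of $M$, the definability of smallness, several lemmas for assembling cones from other cones, and the basic theory of large dimension. The proof given here needs none of these. It uses only the three assumptions, cell decomposition in $\CM$, and compactness.

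Let us explain the idea. Since the cones are allowed to overlap, it is enough to put each point $a\in X$ in one $A$-definable cone contained in $X$. Choose a maximal subtuple $b$ of $a$ that is independent over $A\cup P$. Then $a=h(p,b)$ and $f(a)=F(p,b)$, for some tuple $p$ from $P$ and $\CL_A$-definable maps $h,F$. The set of those $x$ for which $h(p,x)\in X$ and $f(h(p,x))=F(p,x)$ contains $b$. We show that it contains the intersection of an open cell around $b$ with an explicit set, which we call a \emph{sieve}. Such an intersection is always a supercone. To remove the parameter $p$, we take all tuples from $P$ for which the same inclusion holds. They form an $A$-definable small set, which is the index set $S$ of the required cone.

Several ingredients have precedents. In \cite[Lemma 4.7]{egh} a cone through a point is built from its rank over $A\cup P$, though not inside a prescribed set. Letting parameters vary and applying compactness is how \cite{egh} passes from sets, once they have been decomposed, to families. Sieves are complements of finite unions of special `low' sets \cite[Definition 3.22]{egh}. Our Proposition \ref{prop-sieve} is a form of the known principle that a definable set agrees generically with an $\CL$-definable one; see \cite{vdd-dense, for} for dense pairs and \cite{bh} for the connection with open cores. Its proof is a several-variable version of the opening step of \cite[Lemma 3.3]{egh}, which follows \cite{beg}. In \cite[Theorem 5.7]{egh}, a statement of this kind is deduced from the Structure Theorem. Our point is that the explicit form with sieves can be proved first, in a few lines, and yields the whole theorem.

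Section \ref{sec-setting} fixes the setting, Section \ref{sec-small} introduces sieves, and Section \ref{sec-cones} recalls the definition of cones. The Structure Theorem is proved in Section \ref{sec-main}. Section \ref{sec-disjoint}, on which that proof does not depend, answers for dense $P$ the question in \cite[Remark 5.2(3)]{egh} whether the cones can be made disjoint.

\section{The setting}\label{sec-setting}

Let $T$ be an o-minimal $\CL$-theory expanding that of ordered abelian groups with a positive constant $1$. Let $\widetilde T\supseteq T$ be a theory in the language $\CL$ with an added unary predicate $P$, and let $\WM=\la\CM,P\ra\models\widetilde T$. The term `$A$-definable' refers to $\WM$, and `$\CL_A$-definable' to $\CM$; when $A$ is not mentioned, any parameters are allowed. Definable closure $\dcl$, independence, rank and cells always refer to $\CM$.

A definable $X\sub M^n$ is \emph{small} if no $\CL$-definable map $\beta:M^{nq}\to M$, for any $q$, has an open interval inside $\beta(X^q)$. Thus definable subsets of small sets are small, and a small subset of $M$ contains no interval. We say that $X$ is \emph{co-small in} $Z$ if $Z\sm X$ is small.

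\subsection{Assumptions}\label{sec-assumptions}
As in \cite{egh}, every model of $\widetilde T$ is assumed to satisfy the following, for all parameter sets $A$.
\begin{itemize}
\item[(I)] $P$ is small.
\item[(II)] The $A$-definable subsets of $M^n$ are the boolean combinations of sets $\{x:\exists z\in P^r\,\varphi(x,z)\}$, with $\varphi$ an $\CL_A$-formula.
\item[(III)] If $A\sm P$ is independent over $P$, then the closure of any $A$-definable set is $\CL_A$-definable.
\end{itemize}
We take $\WM$ to be sufficiently saturated; see Remark \ref{rem-main}(1) for other models.

\subsection*{Notation}
We write $AB$ for $A\cup B$, and treat tuples as sets in such expressions. For $X\sub M^{m+n}$ and $t\in M^m$, let $X_t=\{x:(t,x)\in X\}$. The projection onto the first $j$ coordinates is $\pi_j$, and $x_{<i}=(x_1,\dots,x_{i-1})$. Topological closure is denoted by $cl$. A family $\{J_g\}_{g\in S}$ is identified with the set $\bigcup_{g\in S}\{g\}\times J_g$.

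\subsection{$\CL$-definability}
We use the cell decomposition theorem and the immediate consequences of the definition of a cell; see \cite[Chapter 3]{vdd-book}.

\begin{fact}\label{cells}\
\begin{enumerate}
\item The domain of an $\CL_A$-definable map is a finite union of $\CL_A$-definable cells on which the map is continuous.
\item Let $Z\sub M^{q+k}$ be an $\CL_A$-definable cell. Either every non-empty fiber $Z_w\sub M^k$ is an open cell, or there are $1\le i\le k$ and an $\CL_A$-definable $\alpha:M^{q+i-1}\to M$ such that $x_i=\alpha(w,x_{<i})$ for all $(w,x)\in Z$.
\end{enumerate}
\end{fact}

The second case of (2) is impossible if $Z$ contains a point $(w,b)$ with $b$ independent over $Aw$. Next we put (III) in a convenient form, as in \cite[Lemma 2.5]{egh}.

\begin{lemma}\label{open}
Let $B\supseteq P$. Every open or closed $B$-definable set is $\CL_B$-definable. In particular, every $B$-definable element lies in $\dcl(B)$.
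\end{lemma}
\begin{proof}
Let $B_0\sub B$ be maximal independent over $P$. Since $B\sub\dcl(B_0P)$, the set is $B_0P$-definable. Apply (III), over $B_0P$, to the set or to its complement.
\end{proof}

\section{Small sets}\label{sec-small}

\begin{lemma}\label{small}
Let $\alpha_j:M^{r_j}\to M^n$, $j=1,\dots,e$, be $\CL$-definable. Then $E=\bigcup_j\alpha_j(P^{r_j})$ is small.
\end{lemma}
\begin{proof}
If $P$ is finite, then so is $E$. Otherwise, add dummy variables so that all $r_j$ equal $r$, pick distinct $c_1,\dots,c_e\in P$, and take an $\CL$-definable $\alpha:M^{1+r}\to M^n$ with $\alpha(c_j,-)=\alpha_j$. Then $E\sub\alpha(P^{1+r})$. So any $\CL$-definable image of a power of $E$ lies in an $\CL$-definable image of a power of $P$, and (I) applies.
\end{proof}

\begin{defn}\label{def-sieve}
A \emph{sieve over $B$} in $M^k$ is an intersection of finitely many sets of the form
\[
\{x\in M^k: x_i\notin\alpha(P^r,x_{<i})\},
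\]
where $1\le i\le k$, $r\ge 0$, and $\alpha:M^{r+i-1}\to M$ is $\CL_B$-definable. We count $M^k$ itself as a sieve.
\end{defn}

For example, if $\CM$ is a field, the conditions $x_1\notin P$ and $x_2\notin P+x_1P$ define a sieve in $M^2$. Note that a sieve over $B$ contains every $k$-tuple that is independent over $BP$.

\begin{prop}\label{prop-sieve}
Let $B\supseteq P$ and let $W\sub M^k$ be $B$-definable. Then there are an $\CL_B$-definable $U\sub M^k$ and a sieve $G$ over $B$ such that $W\cap G=U\cap G$.
\end{prop}
\begin{proof}
The intersection of two sieves is a sieve, so the sets $W$ that satisfy the conclusion form a boolean algebra. By (II) and cell decomposition, we may therefore assume that $W=\bigcup_{z\in P^r}Z_z$, for an $\CL_B$-definable cell $Z\sub M^{r+k}$. We apply Fact \ref{cells}(2). If the fibers of $Z$ are open, then $W$ is open, and hence $\CL_B$-definable by Lemma \ref{open}; take $U=W$ and $G=M^k$. Otherwise, an equation $x_i=\alpha(z,x_{<i})$ holds on $Z$. Then $W$ is disjoint from the sieve $G=\{x:x_i\notin\alpha(P^r,x_{<i})\}$, and we take $U=\emptyset$.
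\end{proof}

\section{Cones}\label{sec-cones}

The next three definitions restate \cite[Definitions 4.1--4.4 and 4.11]{egh}.

\begin{defn}[Supercones]
The one-point space $M^0$ is a \emph{supercone} and is its own \emph{shell}. A definable $J\sub M^{k+1}$ is a supercone if $\pi_k(J)$ is a supercone, with shell $U'$ say, and there are continuous $\CL$-definable $u_1<u_2:U'\to M\cup\{\pm\infty\}$ such that $J_y$ is a co-small subset of $(u_1(y),u_2(y))$ for all $y\in\pi_k(J)$. The shell of $J$ is then the open cell $(u_1,u_2)_{U'}$.

A definable family $\CJ=\{J_g\}_{g\in S}\sub M^{l+k}$ of supercones in $M^k$ is \emph{uniform}, with \emph{shell} $V$, if $V\supseteq\CJ$ is a cell and
\[
cl(\pi_{l+j}(\CJ)_g)=cl(\pi_{l+j}(V)_g)\quad\text{for all $g\in S$ and $0<j\le k$.}
\]
A uniform family is called \emph{$A$-definable} if it is $A$-definable as a set and has an $\CL_A$-definable shell.
\end{defn}

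\begin{defn}[Cones]\label{def-cone}
Let $\CJ=\{J_g\}_{g\in S}$ be a uniform family of supercones in $M^k$, with $S$ small and with shell $V$. Let $h:V\to M^n$ be continuous and $\CL$-definable, with $h(g,-)$ injective on $V_g$ for all $g\in S$. Then $C=h(\CJ)$ is a \emph{$k$-cone}, or simply a \emph{cone}. It is \emph{$A$-definable} if $\CJ$ is $A$-definable and $h$ is $\CL_A$-definable.

A definable function $f$ into $M$, whose domain contains $C$, is \emph{fiber $\CL_A$-definable with respect to $C$} if $f\circ h$ agrees on $\CJ$ with a continuous $\CL_A$-definable function on a shell for $\CJ$.
\end{defn}

\begin{defn}[Uniform families of cones]
An $A$-definable family $\{C_t\}_{t\in Y}$ of $k$-cones in $M^n$ is an \emph{$A$-definable uniform family} if there are
\begin{itemize}
\item an $A$-definable family $\{S_t\}_{t\in Y}$ of small sets,
\item an $A$-definable uniform family $\CJ=\{J_{t,g}\}_{t\in Y,\,g\in S_t}$ of supercones in $M^k$,
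\item a continuous $\CL_A$-definable map $h:Z\to M^n$ with $Z\supseteq\CJ$,
\end{itemize}
such that, for all $t\in Y$, we have $C_t=h(t,\CJ_t)$ and $h(t,g,-)$ is injective on $Z_{t,g}$ for each $g\in S_t$.
\end{defn}

All the supercones we need come from the following lemma.

\begin{lemma}\label{uniform}
Let $V\sub M^{q+k}$ be an $\CL_A$-definable cell whose non-empty fibers $V_w\sub M^k$ are open. Let $S\sub\pi_q(V)$ and $G\sub M^{q+k}$ be $A$-definable, with $G_w$ a sieve for each $w\in S$. Then $\{V_w\cap G_w\}_{w\in S}$ is an $A$-definable uniform family of supercones with shell $V$.
\end{lemma}
\begin{proof}
We first check, by induction on $k$, that the intersection of an open cell $U\sub M^k$ with a sieve $H$ is a non-empty supercone with shell $U$. For $k=0$ there is nothing to prove. For $k>0$, separate the conditions with $i<k$ from those with $i=k$, and write
\[
H=\{(y,u): y\in H',\ u\notin E_y\}.
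\]
Here $H'$ is a sieve in $M^{k-1}$, and each $E_y$ is small by Lemma \ref{small}. Let $U'=\pi_{k-1}(U)$. For $y\in U'\cap H'$, the fiber $(U\cap H)_y=U_y\sm E_y$ is co-small in the interval $U_y$, and in particular non-empty. So $U\cap H$ projects onto $U'\cap H'$, which by induction is a non-empty supercone with shell $U'$. This proves the assertion.

Taking for $U$ an open box, we see that sieves are dense. Hence, for $w\in S$, the supercone $V_w\cap G_w$ is dense in $V_w$, and its image under $\pi_j$ is dense in $\pi_j(V_w)=\pi_{q+j}(V)_w$. Thus $V$ is a shell for the family.
\end{proof}

\section{Structure theorem}\label{sec-main}

We can now prove all three parts of \cite[Theorem 5.1]{egh}.

\begin{theorem}[Structure Theorem]\label{main}\
\begin{enumerate}
\item Every $A$-definable $X\sub M^n$ is a union of finitely many $A$-definable cones.
\item Given also an $A$-definable $f:X\to M$, these cones can be chosen so that $f$ is fiber $\CL_A$-definable with respect to each of them.
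\item For every $A$-definable $X\sub M^{m+n}$, there are finitely many $A$-definable sets $Y_i\sub M^m$ and $A$-definable uniform families $\{C^i_t\}_{t\in Y_i}$ of $k_i$-cones, such that
\[
X_t=\bigcup\{C^i_t: t\in Y_i\}\quad\text{for all $t\in M^m$.}
\]
Given also an $A$-definable $f:X\to M$, they can be chosen so that $f(t,-)$ is fiber $\CL_{At}$-definable with respect to $C^i_t$ whenever $t\in Y_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) are the case $m=0$ of (3). In (3) we may assume that $A$ is finite and that $f$ is given (otherwise let $f=0$). Call an $A$-definable uniform family of cones $\{C_t\}_{t\in Y}$ \emph{admissible} if, for all $t\in Y$, we have $C_t\sub X_t$ and $f(t,-)$ is fiber $\CL_{At}$-definable with respect to $C_t$. Admissible families are $A$-definable subsets of $X$. By saturation, if they cover $X$, then finitely many of them do, and (3) follows. So we fix $(s,a)\in X$ and construct an admissible family with $s\in Y$ and $a\in C_s$.

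\medskip
\noindent\textbf{Step I: coordinates at the point.}
Let $B=AsP$, and let $b\in M^k$ be a maximal subtuple of $a$ that is independent over $B$. Write $b=\rho(a)$, with $\rho:M^n\to M^k$ a coordinate projection. The coordinates of $a$ lie in $\dcl(Bb)$, and by Lemma \ref{open} so does $f(s,a)$. Hence there are $\CL_B$-definable maps $h_0:M^k\to M^n$ and $F_0:M^k\to M$ with
\[
h_0(b)=a,\qquad F_0(b)=f(s,a),\qquad \rho\circ h_0=\mathrm{id}.
\]
Apply Proposition \ref{prop-sieve} to the $B$-definable set
\[
W=\{x\in M^k: h_0(x)\in X_s\text{ and }f(s,h_0(x))=F_0(x)\}.
\]
We obtain an $\CL_B$-definable $U_0$ and a sieve $G_0$ over $B$ with $W\cap G_0=U_0\cap G_0$. The tuple $b$ lies in $W$, and it lies in $G_0$ because it is independent over $B$. Therefore
\begin{equation}\label{eq-point}
b\in U_0\cap G_0\sub W.
\end{equation}

\noindent\textbf{Step II: letting the parameters vary.}
Choose $p\in P^l$ such that $h_0$, $F_0$, $U_0$ and the finitely many functions that define $G_0$ are all $\CL_{Asp}$-definable. In their definitions, replace $(s,p)$ by variables $(t,g)$, giving a function the value $0$ wherever its formula does not determine a unique value. This yields $\CL_A$-definable maps $h,F$ on $M^{m+l+k}$, an $\CL_A$-definable $U\sub M^{m+l+k}$, and an $A$-definable $G\sub M^{m+l+k}$ all of whose fibers $G_{t,g}$ are sieves, such that
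\[
h(s,p,-)=h_0,\qquad F(s,p,-)=F_0,\qquad U_{s,p}=U_0,\qquad G_{s,p}=G_0.
\]
We keep $x_1,\dots,x_k$ as the coordinates of $h$ selected by $\rho$. Then $\rho(h(t,g,x))=x$, so every $h(t,g,-)$ is injective.

By Fact \ref{cells}(1), there is an $\CL_A$-definable cell $V$ with $(s,p,b)\in V\sub U$ on which $h$ and $F$ are continuous. Since $b$ is independent over $Asp$, Fact \ref{cells}(2) shows that all non-empty fibers $V_{t,g}$ are open cells.

\medskip
\noindent\textbf{Step III: the cones.}
Put $J_{t,g}=V_{t,g}\cap G_{t,g}$. Let $S$ be the set of all $(t,g)\in\pi_{m+l}(V)$ such that $g\in P^l$ and
\begin{equation}\label{eq-S}
h(t,g,x)\in X_t\ \text{ and }\ f(t,h(t,g,x))=F(t,g,x)\quad\text{for all $x\in J_{t,g}$.}
\end{equation}
Then $S$ is $A$-definable, and each $S_t\sub P^l$ is small. By Lemma \ref{uniform}, $\CJ=\{J_{t,g}\}_{(t,g)\in S}$ is an $A$-definable uniform family of supercones with shell $V$. Let $Y=\pi_m(S)$. For $t\in Y$, the cell $V_t$ is then a shell for $\CJ_t$. So the sets
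\[
C_t=h(t,\CJ_t),\qquad t\in Y,
\]
form an $A$-definable uniform family of $k$-cones, and \eqref{eq-S} says that this family is admissible. Finally, \eqref{eq-point} gives $b\in J_{s,p}\sub U_0\cap G_0\sub W$. Hence $(s,p)\in S$, and $a=h(s,p,b)\in C_s$.
\end{proof}

\begin{remark}\label{rem-main}\
\begin{enumerate}
\item The theorem holds in every model of $\widetilde T$. Indeed, carry out the proof in a saturated elementary extension. The resulting finitely many $V,h,F,G,S$ are defined over $A$. Continuity, being a cell with open fibers, condition \eqref{eq-S} and the covering of $X$ are first-order properties of them, and Lemmas \ref{small} and \ref{uniform} do not use saturation.
\item If $A\sm P$ is independent over $P$, then the closures of the cones in (1) and (2) are $\CL_A$-definable, by (III). The introduction and Remark 4.5(6) of \cite{egh} assert this for all $A$, but it is not part of Definition \ref{def-cone} and cannot be required in general. An example from \cite[Section 2.3]{egh} shows why. In a dense pair of real closed fields, take algebraically independent $g,g'\in P$, an element $y\notin P$, and $A=\{y,g+g'y\}$. The closed set $\{g\}$ is $A$-definable. It is not $\CL_A$-definable, since otherwise the three independent elements $g,g',y$ would lie in $\dcl(A)$.
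\end{enumerate}
\end{remark}

\subsection{Disjoint cones}\label{sec-disjoint}
In \cite[Theorem 5.12]{egh}, disjoint decompositions are obtained under a `Choice Property', which fails in some dense pairs \cite[Section 5.2]{egh}. We show that density is enough for disjointness. The plan of splitting off the top rank and then using induction is borrowed from \cite{el-prod}.

\begin{theorem}\label{disjoint}
Assume that $D=\sigma(P^r)$ is dense in $M$, for some $\CL_\emptyset$-definable $\sigma:M^r\to M$. Then the cones in Theorem \ref{main}(1) and (2) can be chosen pairwise disjoint.
\end{theorem}

The assumption holds if $P$ is dense in $M$, and also, with $D=P-P$, if $P$ is dense in $M^{>0}$.

\begin{proof}
Take $A$ finite, and compute ranks over $AP$. We use induction on the maximal rank $d$ of a point of $X$, the empty set being trivial. The proof of Theorem \ref{main} writes $X$ as a finite union of $k_i$-cones $C_i$, with $k_i\le d$ and index sets contained in powers of $P$. Let $X_i=C_i\sm\bigcup_{j<i}C_j$. It suffices to find for each $i$ an $A$-definable cone $C'\sub X_i$, possibly empty, that contains all points of $X_i$ of rank $d$ and with respect to which $f$ is fiber $\CL_A$-definable. The induction hypothesis then applies to what is left of $X$.

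Fix $i$, and let $k,l,h,F,V,\CJ$ be the data of $C_i$. Put
\[
W=\{(g,x)\in\CJ:h(g,x)\in X_i\}.
\]
Since $k\le d$, each point of $X_i$ of rank $d$ equals $h(g,b)$, for some $(g,b)\in W$ with $b$ independent over $AP$.

For each $g\in P^l$, Proposition \ref{prop-sieve} gives a sieve $G$ and an $\CL_A$-formula $\psi(x,z)$ such that
\begin{equation}\label{eq-agree}
W_g\cap G=\psi(M^k,p)\cap G\quad\text{for some tuple $p$ from $P$.}
\end{equation}
We may take $G$ to be a sieve over $A$: letting its parameters from $P$ range over $P$ only shrinks it. Now \eqref{eq-agree} is an $A$-definable condition on $g$, so by saturation finitely many pairs $(G,\psi)$ suffice for all $g\in P^l$. Intersecting their sieves, we may use a single $G$. An $\CL_{AP}$-definable set is a neighborhood of each of its points that is independent over $AP$. Thus, with $I(c,e)$ denoting the open box with center $c$ and radius $e$,
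\begin{equation}\label{eq-box}
\text{if $b\in W_g$ is independent over $AP$, then $I(b,e)\cap G\sub W_g$ for some $e>0$.}
\end{equation}

Let $\tau$ be the standard coordinate projection that maps $V$ homeomorphically onto an open cell \cite[Chapter 3]{vdd-book}. It retains the last $k$ coordinates and is injective on $\pi_l(V)$ in the first $l$. For $v\in V$, let $\delta(v)$ be the minimum of $1$ and the distance, in the maximum norm, from $\tau(v)$ to the complement of $\tau(V)$. Then $\delta$ is positive, continuous and $\CL_A$-definable. Moreover, $I(c,\delta(g,c))\sub V_g$ for $(g,c)\in V$, and $\delta(g,-)$ is $1$-Lipschitz. Define
\begin{align*}
V'&=\{(g,c,e,x):(g,c)\in V,\ 0<e<\delta(g,c),\ x\in I(c,e)\},\\
S'&=\{(g,c,e)\in\pi_{l+k+1}(V')\cap(P^l\times D^{k+1}):I(c,e)\cap G\sub W_g\}.
\end{align*}
Then $V'$ is an $\CL_A$-definable cell, and $S'$ is $A$-definable and small by Lemma \ref{small}. By Lemma \ref{uniform}, $\CJ'=\{I(c,e)\cap G\}_{(g,c,e)\in S'}$ is an $A$-definable uniform family of supercones with shell $V'$. Its image under $(g,c,e,x)\mapsto h(g,x)$ is an $A$-definable cone $C'\sub X_i$, and $(g,c,e,x)\mapsto F(g,x)$ witnesses that $f$ is fiber $\CL_A$-definable with respect to $C'$.

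Finally, let $(g,b)\in W$ with $b$ independent over $AP$. By \eqref{eq-box} and density, there is $e\in D$ with $0<2e<\delta(g,b)$ and $I(b,2e)\cap G\sub W_g$. Pick $c\in D^k\cap I(b,e)$. Then $(g,c)\in V$, $\delta(g,c)>e$ and $I(c,e)\sub I(b,2e)$, so $(g,c,e)\in S'$. Since $b\in I(c,e)\cap G$, we conclude that $h(g,b)\in C'$.
\end{proof}

\end{document}
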